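# Nondegenerate reduction of Poisson–Nijenhuis Lie algebroids without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nicola, Marrero and Padrón reduced a Poisson–Nijenhuis Lie algebroid to a symplectic-Nijenhuis Lie algebroid with invertible Nijenhuis tensor under six regularity hypotheses. We show that a canonical reduction by restriction exists with no hypothesis at all. For reduction by a quotient, we give necessary and sufficient conditions on compact leaves and for real-analytic structures. The rank of the Nijenhuis tensor may jump, and the kernel foliation may have dense leaves. We also determine which algebroids arise from complete reductions of symplectic-Nijenhuis manifolds.

## 1. Introduction

Manifolds are Hausdorff and second countable. We write PN for Poisson–Nijenhuis and SN for symplectic-Nijenhuis, with the definitions of [DMP]. The Poisson tensor of an SN algebroid $(E,\Omega,N)$ is given by $P^\sharp=-(\Omega^\flat)^{-1}$. We call $E$ *nondegenerate* if $N$ is invertible. A distribution is *simple* ("regular" in [DMP]) if it is the vertical bundle of a surjective submersion with connected fibres.

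A *reduction* of an SN algebroid $E$ is a PN epimorphism onto a nondegenerate SN algebroid. Explicitly, it is a fibrewise surjective Lie algebroid morphism $\Pi:E\to\tilde E$, covering a surjective submersion, such that
$$\Pi N=\tilde N\Pi,\qquad \Pi P^\sharp\Pi^*=\tilde P^\sharp .$$
It is *universal* if every Lie algebroid morphism on $E$ that kills $\ker\Pi$ factors through $\Pi$.

### Previous results

Let $(A,P,N)$ be a PN algebroid of rank $r$ with anchor $\rho$. Let $L$ be a leaf of $\rho(P^\sharp A^*)$, and put $A_L=P^\sharp(A^*)|_L$ and $N_L=N|_{A_L}$. Extending the theorem of Magri and Morosi [MM] for manifolds, De Nicola, Marrero and Padrón [DMP, Theorem 6.6] assume the following.

- **(H1)** $P$ has constant rank along the leaves.
- **(H2)** $N_L$ has constant Riesz index $k$.
- **(H3)** $B=\ker N_L^k$ has constant rank.
- **(H4)** $\rho(B)$ is simple.
- **(H5)** The distribution $\mathcal F^B$ on $A_L$, spanned by the complete and vertical lifts of sections of $B$, is simple.
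- **(H6)** Two vectors in the same fibre of $A_L$ and the same leaf of $\mathcal F^B$ differ by an element of $B$.

They conclude that $A_L$ is SN and that $A_L\to A_L/\mathcal F^B$ is a reduction over $L\to L/\rho(B)$.

To our knowledge this is still the best result on the problem. Later quotient theorems for Lie algebroids [JO, ZZ] assume a smooth leaf space and trivial holonomy. Recent reduction theorems for PN and Dirac–Nijenhuis manifolds [DK, AAFM] also start from a given smooth quotient.

### New results

Call a subbundle $B$ of an SN algebroid $E\to L$ *admissible* if, with $C=B^\Omega$ its symplectic orthogonal,

- $E=B\oplus C$,
- $B$ and $C$ are $N$-invariant subalgebroids, and
- $N|_C$ is invertible.

**Theorem A (no hypotheses).** *Let $(A,P,N)$ be any PN algebroid of rank $r$, and let $L$ be any leaf of $\rho(P^\sharp A^*)$.*

1. *$P$ has constant rank along $L$, and $A_L$ is a transitive SN algebroid.*
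2. *$A_L$ has a canonical admissible subbundle $B_0\supseteq\ker N_L^r$. It equals $\ker N_L^r$ whenever the latter has constant rank. The bundle $C_0=B_0^\Omega\cong A_L/B_0$ is a nondegenerate SN algebroid over $L$.*
3. *The singular distribution $\rho(\operatorname{im}N_L^r)$ is integrable. On each of its leaves $S$, the restriction $\operatorname{im}N_L^r|_S$ is a transitive nondegenerate SN algebroid. Its fibre at $x$ is isomorphic to $(A_L)_x/\ker N_{L,x}^r$.*

When the rank jumps, $B_0$ can be all of $A_L$. The algebroids in (3) always retain every nonzero eigenvalue of $N_L$.

We turn to quotients. For admissible $B$, put
$$\mathfrak p=\{X\in\Gamma(C):[X,\Gamma(B)]\subseteq\Gamma(B)\},\qquad R=\{f\in C^\infty(L):\rho(B)f=0\}.$$
Thus $\mathfrak p$ is the space of flat sections of the Bott connection on $E/B\cong C$. Write $x\sim y$ if $f(x)=f(y)$ for all $f\in R$, and let $\pi:L\to W=L/{\sim}$ be the quotient map. We consider two conditions.

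- **(T)** The elements of $\mathfrak p$ span $C$ at every point.
- **(T$_c$)** The elements of $\mathfrak p$ with complete anchor span $C$ at every point.

**Theorem B (quotients).** *Let $E$ be a transitive SN algebroid over a connected manifold $L$, and let $B\subseteq E$ be a subbundle.*

1. *If $B$ is the kernel of a reduction, then $B$ is admissible and satisfies (T).*
2. *If $L$ is compact, the converse holds. More generally, every admissible $B$ satisfying (T$_c$) is the kernel of a universal reduction, with base $W$.*
3. *Suppose all data are real-analytic, with $L$ not necessarily compact. Then $B$ is the kernel of an analytic reduction if and only if $B$ is admissible and the analytic elements of $\mathfrak p$ span $C$.*
4. *In general, $B$ is the kernel of a universal reduction if and only if $B$ is admissible, (T) holds, and $W$ has a manifold structure making $\pi$ a submersion.*

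In particular, **for any PN algebroid and any compact leaf $L$, a reduction of $A_L$ with kernel $B_0$ exists if and only if (T) holds.** None of (H1)–(H6) is assumed.

The next result shows that Theorems A and B contain the theorem of [DMP], and that (H4) and (H6) follow from (H5).

**Theorem C.** *For $E$ as in Theorem B and $B$ admissible, the following are equivalent:*

- *(a) (H5);*
- *(b) (H4) and (H6);*
- *(c) (H4) and (T).*

*When they hold, $W=L/\rho(B)$ and the universal reduction with kernel $B$ is $E\to E/\mathcal F^B$.*

Theorem B goes beyond [MM] even for $E=TL$. The reduced object is then an algebroid that need not be a tangent bundle.

**Theorem D.** *A nondegenerate SN algebroid over a connected base is the universal reduction of a connected SN manifold along an admissible $B$ satisfying (T$_c$) if and only if it is transitive and integrable. One can always take $B=\ker N$.*

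Section 7 shows that the improvement is strict and that the remaining hypotheses cannot be dropped.

### Sources of the methods

Lemmas 1 and 2 below are standard; compare [MM, KM]. Restriction to leaves of image distributions is a classical device of [MM]. Spectral projectors underlie the local splitting theorem for Nijenhuis operators on manifolds [BKM, Theorem 3.1].

Our quotient adapts Molino's basic Lie algebroid of a transversally complete foliation [Mo; MoM, §6.4], and has that underlying algebroid when $E=TL$ and (T$_c$) holds. Theorem D is motivated by [AM]. Proposition 5 follows ideas of Nagano [Na] and Sussmann [Su]. The scaling argument in Section 5 is inspired by [GR].

## 2. Preliminaries

We write $d$ for the Lie algebroid differential. For a 2-form $\sigma$, Cartan's formulas give
$$i_Yi_Xd\sigma=\mathcal L_Xi_Y\sigma-i_Yd\,i_X\sigma-i_{[X,Y]}\sigma. \tag{1}$$
In particular, the kernel of a closed 2-form of constant rank is a subalgebroid.

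**Lemma 1.** *Let $\Omega$ be a symplectic form on a Lie algebroid $E$, and let $N$ be an endomorphism of $E$. Then $(\Omega,N)$ is SN if and only if $\Omega_j=\Omega(N^j\cdot,\cdot)$ is skew-symmetric and closed for every $j\ge0$.*

*Proof.* The identity $NP^\sharp=P^\sharp N^*$ says that $N$ is $\Omega$-self-adjoint, or equivalently that all $\Omega_j$ are skew. Assume this. The Magri–Morosi concomitant vanishes if and only if
$$(\mathcal L_{P^\sharp\beta}N)X=P^\sharp(\mathcal L_XN^*\beta-\mathcal L_{NX}\beta)$$
for all $\beta$ and $X$ [DMP, proof of Proposition 6.1]. Substituting $\beta=i_Y\Omega$ turns this into $\mathcal L_X\Omega_1=\mathcal L_{NX}\Omega$. Since $i_X\Omega_1=i_{NX}\Omega$ and $d\Omega=0$, this is equivalent to $d\Omega_1=0$.

Let $T_N$ be the torsion of $N$. Four applications of (1) give
$$d\Omega_{j+2}(X,Y,Z)-d\Omega_{j+1}(NX,Y,Z)-d\Omega_{j+1}(X,NY,Z)+d\Omega_j(NX,NY,Z)=-\Omega_j(T_N(X,Y),Z).$$
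If $(\Omega,N)$ is SN, all $\Omega_j$ are therefore closed by induction. Conversely, if they are all closed, the case $j=0$ gives $T_N=0$. ∎

A section $X$ generates a linear flow $\Phi^X_t$ on $E$, the flow of its complete lift. It covers the flow $\phi^X_t$ of $\rho(X)$ and satisfies
$$\tfrac{d}{dt}\big|_{t=0}\,\Phi^X_{-t}\circ Y\circ\phi^X_t=[X,Y],\qquad \rho\circ\Phi_t^X=T\phi_t^X\circ\rho .$$
It preserves any subbundle whose sections are preserved by $[X,\cdot]$.

**Lemma 2.** *Let $F:A'\to A$ be a Lie algebroid morphism over the identity, and let $S$ be a leaf of $A'$. Then $F$ has constant rank along $S$, and $F(A')|_S$ is a transitive Lie subalgebroid of $A$ over $S$.*

*Proof.* The derivations $[X,\cdot]$ and $[FX,\cdot]$ cover the same vector field and are intertwined by $F$. Hence $F\Phi^X_t=\Phi^{FX}_tF$, and the rank of $F$ is constant along flow lines of the anchor of $X$. Any two points of $S$ are joined by finitely many such lines.

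Thus $F(A')|_S$ is a vector bundle, and the anchor maps it onto $TS$. It is spanned by restrictions of the sections $FX$. These are closed under brackets and have anchors tangent to $S$, so the bracket restricts. ∎

## 3. Proof of Theorem A

**(1)** Apply Lemma 2 to the morphism $P^\sharp:A^*\to A$, where $A^*$ carries the Lie algebroid structure defined by $P$. This proves (H1) and the transitivity of $A_L$. By [DMP, Theorem 3.3], (H1) implies that $N_L$ and the form $\Omega(P^\sharp\alpha,P^\sharp\beta)=P(\alpha,\beta)$ make $A_L$ an SN algebroid.

For the rest of this section write $E=A_L$ and $N=N_L$.

**(2)** Consider the spectrum
$$\Sigma=\{(x,\lambda)\in L\times\mathbb C:\det(N_x-\lambda)=0\}.$$
Let $\Sigma'\subseteq\Sigma$ be open and closed. By continuity of roots, the number of points of $\Sigma'$ above $x$, counted with algebraic multiplicity, is locally constant. It is therefore constant on $L$. So $\Sigma$ has at most $r$ disjoint nonempty open and closed subsets. It follows that $\Sigma$ has finitely many connected components, each open and closed.

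Let $\Sigma_0$ be the union of the components that meet $L\times\{0\}$. Let $Q_x$ be the spectral projector of $N_x$ for the eigenvalues in $\Sigma_0$ above $x$. It is real, because $\Sigma_0$ is invariant under conjugation. It is self-adjoint and commutes with $N_x$, because it is a polynomial in $N_x$.

Fix $x_0$, and let $\gamma$ consist of small circles around the points of $\Sigma_0$ above $x_0$. Since $\Sigma_0$ is open and closed in $\Sigma$,
$$Q_x=\frac1{2\pi i}\oint_\gamma(z-N_x)^{-1}dz$$
for all $x$ near $x_0$. Hence $Q$ is smooth, and it is analytic if the data are. Put $B_0=\operatorname{im}Q$ and $C_0=\ker Q$. These are complementary, orthogonal, $N$-invariant subbundles. Moreover $\ker N^r\subseteq B_0$, and $N|_{C_0}$ is invertible.

To see that they are subalgebroids, put $\theta_z=\Omega((z-N)^{-1}\cdot,\cdot)$. For fixed $x$, the value $(d\theta_z)_x$ is a rational function of $z\notin\operatorname{spec}N_x$. For large $|z|$, the series $\theta_z=\sum_j z^{-j-1}\Omega_j$ converges in $C^1$ near $x$. By Lemma 1 the rational function vanishes for large $|z|$, and hence identically.

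Integrating over $\gamma$ shows that $\Omega(Q\cdot,\cdot)$ is closed. Its kernel is $C_0$, and the kernel of the closed form $\Omega-\Omega(Q\cdot,\cdot)$ is $B_0$. So $B_0$ is admissible. The forms $\Omega_j$ restrict to closed forms on $C_0$, which is therefore a nondegenerate SN algebroid by Lemma 1.

If $\ker N^r$ has constant rank, the eigenvalue $0$ has constant algebraic multiplicity. Then $\Sigma\cap(L\times\{0\})$ is open and closed in $\Sigma$. It equals $\Sigma_0$, so $B_0=\ker N^r$.

**(3)** By Lemma 1, $(\Omega,N^r)$ is SN, so $N^r$ is a Nijenhuis operator. It is therefore a morphism to $E$ from the deformed Lie algebroid $E_{N^r}$, whose anchor is $\rho N^r$ [KM; DMP, §2]. The leaves of $E_{N^r}$ integrate $\rho(\operatorname{im}N^r)$. By Lemma 2, $\operatorname{im}N^r|_S$ is a transitive subalgebroid over each leaf $S$.

The Fitting decomposition $E_x=\ker N_x^r\oplus\operatorname{im}N_x^r$ is $\Omega$-orthogonal, since $N$ is self-adjoint. So on $\operatorname{im}N_x^r$ the form $\Omega$ is nondegenerate and $N$ is invertible. The forms $\Omega_j$ pull back to closed forms on $\operatorname{im}N^r|_S$, and Lemma 1 applies. ∎

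## 4. Proof of Theorem B

### 4.1. Necessity

Let $\Pi:E\to\tilde E$ be a reduction with kernel $B$. Then $C=B^\Omega=\operatorname{im}(P^\sharp\Pi^*)$. Since $\Pi P^\sharp\Pi^*=\tilde P^\sharp$ is invertible, $\Pi|_C$ is fibrewise bijective and $E=B\oplus C$. The same identity shows that $\Pi^*\tilde\Omega$ agrees with $\Omega$ on $C$.

The closed forms $\Pi^*\tilde\Omega$ and $\Omega-\Pi^*\tilde\Omega$ thus have kernels $B$ and $C$, so both are subalgebroids. Since $\Pi N=\tilde N\Pi$, the subbundle $B$ is $N$-invariant, and hence so is $C$. The restriction $N|_C$ is conjugate to $\tilde N$, so it is invertible. Thus $B$ is admissible.

Each section of $\tilde E$ has a unique lift $X\in\Gamma(C)$. Every $b\in\Gamma(B)$ is $\Pi$-related to $0$, and therefore so is $[X,b]$. Hence $X\in\mathfrak p$, and (T) holds. This proves (1).

It also proves necessity in (3), since an analytic vector bundle is spanned by its global analytic sections [Ca, Gr].

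### 4.2. Descent

From now on $B$ is admissible, and $\operatorname{pr}:E\to C$ is the projection along $B$. When treating (3), we use only analytic functions in $R$ and analytic sections in $\mathfrak p$, and define $W$ accordingly.

**Lemma 3.** *The forms $\omega_j=\Omega_j(\operatorname{pr}\cdot,\operatorname{pr}\cdot)$ are closed. The space $\mathfrak p$ is a Lie algebra, and*
$$\rho(\mathfrak p)R\subseteq R,\qquad \omega_j(\mathfrak p,\mathfrak p)\subseteq R.$$

*Proof.* The subalgebroid $B$ lies in the kernel of $\omega_j$, and the subalgebroid $C$ lies in the kernel of $\Omega_j-\omega_j$. By (1), the form $d\omega_j=-d(\Omega_j-\omega_j)$ vanishes when two arguments lie in $B$, and also when two lie in $C$. So it is zero.

The Jacobi identity shows that $\mathfrak p$ is a Lie algebra. Let $b\in\Gamma(B)$, $X,Y\in\mathfrak p$ and $f\in R$. Then $\rho(b)\rho(X)f=\rho([b,X])f=0$. Also $\mathcal L_b\omega_j=0$, so
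$$\rho(b)\,\omega_j(X,Y)=\omega_j([b,X],Y)+\omega_j(X,[b,Y])=0.\qquad∎$$

**Proposition 4.** *Assume (T). Suppose that $W$ is a manifold, that $\pi$ is a submersion, and that $W$ is covered by charts whose coordinates come from $R$. Then there is a reduction over $\pi$ with kernel $B$. It is analytic in the analytic setting, and universal in the smooth setting.*

*Proof.* **The bundle.** Let $c=\operatorname{rank}C$. For $X_1,\dots,X_c\in\mathfrak p$, the function $\delta=\det\big(\Omega(X_i,X_l)\big)$ lies in $R$. The $X_i$ form a frame of $C$ exactly on $\{\delta\ne0\}$. This set is $\pi^{-1}(U)$ for an open $U\subseteq W$, and by (T) such sets $U$ cover $W$.

Let $Y\in\mathfrak p$. Since $\Omega(Y,X_l)\in R$, Cramer's rule shows that the coefficients of $Y$ in this frame lie in $\delta^{-1}R$. They are thus pulled back from $U$.

In particular, the transition matrices between such frames are pulled back from $W$. They define a vector bundle $\tilde E\to W$ with local frames $\tilde X_i$, and a bundle map $\Pi:E\to\tilde E$ with
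$$\Pi(B)=0,\qquad \Pi\circ X_i=\tilde X_i\circ\pi .$$

**The bracket.** Each $\rho(X_i)$ preserves $R$, so it is $\pi$-projectable. The coefficients of $[X_i,X_l]\in\mathfrak p$ are pulled back from $U$. Use these projected fields and coefficients to define an anchor and a bracket on $\tilde E|_U$. Lifting sections from $\tilde E$ to $C$ is injective and preserves brackets. Hence the Jacobi identity holds, and the definitions agree on overlaps.

Over $\pi^{-1}(U)$, the bundle $E$ is spanned by the $X_i$ and the sections of $B$, which are $\Pi$-related to the $\tilde X_i$ and to $0$. Their anchors and brackets are also related, because $\rho(B)\subseteq\ker d\pi$, $B$ is a subalgebroid, and $X_i\in\mathfrak p$. So $\Pi$ is a Lie algebroid morphism.

**The SN structure.** By Lemma 3, $\omega_j=\Pi^*\tilde\Omega_j$ for forms $\tilde\Omega_j$ on $\tilde E$. They are closed because $\Pi^*$ is injective, and $\tilde\Omega_0$ is nondegenerate. Define $\tilde N$ by $\tilde\Omega_1=\tilde\Omega_0(\tilde N\cdot,\cdot)$.

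Then $\Pi|_{C_x}$ identifies $(\Omega,N)|_{C_x}$ with $(\tilde\Omega_0,\tilde N)$ at $\pi(x)$. So $\tilde N$ is invertible and $\tilde\Omega_j=\tilde\Omega_0(\tilde N^j\cdot,\cdot)$. By Lemma 1, $\tilde E$ is a nondegenerate SN algebroid. Since $B\oplus C$ is orthogonal and $N$-invariant, $\Pi$ is a reduction.

**Universality.** Let $\Psi:E\to E'$ be a morphism over $\psi$ with $\Psi(B)=0$. Then $d\psi(\rho(B))=0$, so $\psi$ pulls smooth functions back into $R$. Hence $\psi$ is constant on the fibres of $\pi$.

For $\alpha\in\Gamma(E'^*)$, $X\in\mathfrak p$ and $b\in\Gamma(B)$,
$$0=(\Psi^*d\alpha)(b,X)=(d\Psi^*\alpha)(b,X)=\rho(b)\big((\Psi^*\alpha)(X)\big).$$
So $(\Psi^*\alpha)(X)\in R$, and $\Psi\circ X$ is constant on the fibres of $\pi$. Thus $\Psi=\bar\Psi\circ\Pi$ for a smooth bundle map $\bar\Psi$. It is a morphism because $\Pi^*$ is injective and commutes with $d$. ∎

**Proof of (4).** Suppose $W$ is a manifold and $\pi$ is a submersion. Since $\pi$ is constant on the leaves of $B$, we have $R=\pi^*C^\infty(W)$. So Proposition 4 gives sufficiency.

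Conversely, let a universal reduction with kernel $B$ cover $\pi':L\to L'$. By (1), $B$ is admissible and satisfies (T). For $f\in R$, the morphism $Tf\circ\rho:E\to T\mathbb R$ kills $B$, so $f$ factors through $\pi'$. Also $\pi'^*C^\infty(L')\subseteq R$. Hence the fibres of $\pi'$ are the $\sim$-classes, and $W=L'$. ∎

### 4.3. Smoothness of the base

Parts (2) and (3) now follow from Proposition 4 and the next statement.

**Proposition 5.** *Assume either (T$_c$) in the smooth setting or (T) in the analytic setting. Then $W$ satisfies the hypotheses of Proposition 4.*

*Proof.* Let $\mathcal V$ consist of the fields $\rho(b)$ with $b\in\Gamma(B)$ and the fields $\rho(X)$ with $X\in\mathfrak p$. In the smooth setting, take only those $X$ with complete anchor. By transitivity, $\mathcal V$ spans $TL$. Put
$$K_x=\bigcap_{f\in R}\ker d_xf .$$
We claim that the flow $\phi_t$ of any $V\in\mathcal V$ satisfies, wherever it is defined,
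$$x\sim y\ \Rightarrow\ \phi_tx\sim\phi_ty,\qquad\quad d\phi_t(K_x)=K_{\phi_tx}. \tag{2}$$
There are three cases.

- If $V=\rho(b)$, then $f\circ\phi_t=f$ for all $f\in R$, which gives (2).
- Let $V=\rho(X)$ be complete, in the smooth setting. Then $\Phi^X_t$ preserves $B$, so the diffeomorphism $\phi_t$ preserves $\rho(B)$. Hence $\phi_t^*R=R$, which gives (2).
- Let $V=\rho(X)$ in the analytic setting. Take $f\in R$, $x\sim y$ and $v\in K_x$. The functions $t\mapsto f(\phi_tx)-f(\phi_ty)$ and $t\mapsto d_x(f\circ\phi_t)(v)$ are analytic on intervals containing $0$. Their $n$-th derivatives at $0$ are $(V^nf)(x)-(V^nf)(y)$ and $d_x(V^nf)(v)$. These vanish because $V^nf\in R$. So both functions are zero. Reversing time gives the equality in (2).

Compositions of these flows carry any point onto a neighbourhood of itself. So the codimension $q$ of $K_x$ is locally constant, and hence constant.

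Give $W$ the quotient topology. We show that $\pi$ is open. Let $O\subseteq L$ be open, $x\in O$ and $y\sim x$. Choose fields in $\mathcal V$ spanning $T_yL$, and let $\psi_t=\phi^1_{t_1}\cdots\phi^n_{t_n}$ be the composition of their flows. For small $t$, (2) gives $\psi_ty\sim\psi_tx\in O$, and the points $\psi_ty$ fill a neighbourhood of $y$. So $\pi^{-1}\pi(O)$ is open.

It follows that $W$ is second countable. It is Hausdorff because $R$ separates its points.

Given $x$, choose $F=(f_1,\dots,f_q)\in R^q$ with independent differentials at $x$. Choose a neighbourhood $O$ of $x$ on which $F$ is a submersion with connected fibres. Since $q$ is constant, $\ker dF=K$ on $O$. So each $f\in R$ has the form $f|_O=g_f\circ F$, with $g_f$ smooth or analytic according to the setting.

Two points of $O$ are therefore equivalent exactly when they have the same image under $F$. Thus $F$ induces a homeomorphism from the open set $\pi(O)$ onto $F(O)\subseteq\mathbb R^q$. The transition maps of these charts have components of the form $g_f$. In such a chart $\pi$ is the submersion $F$. ∎

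## 5. Proof of Theorem C

For $b\in\Gamma(B)$, the flow $\Phi_t^b$ of the complete lift preserves $B$. The flow of the vertical lift is translation by $tb$. This gives two facts.

- **(F1)** Vectors $e,e'$ lie in the same leaf of $\mathcal F^B$ if and only if $e'\in\Phi(e)+B$ for a composition $\Phi$ of flows $\Phi^b_t$. The sections $b$ may be taken compactly supported.
- **(F2)** A section $X$ of $C$ lies in $\mathfrak p$ if and only if $\Phi^b_t\circ X\equiv X\circ\phi_t^b \pmod B$ for all $b$ and $t$.

**(a) ⇒ (b).** Let $\Theta:E\to Z$ be the submersion defining $\mathcal F^B$, and identify $L$ with the zero section. There $\mathcal F^B_{0_x}=\rho(B_x)\oplus B_x$.

By (F1), multiplication by any real number maps leaves into leaves. So multiplication by $0$ induces a smooth idempotent $h:Z\to Z$. The image $Z_0$ of a smooth idempotent on a connected manifold is a submanifold, with $T_zZ_0=\operatorname{im}d_zh$ for $z\in Z_0$ [KMS, 1.13].

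We have $h\circ\Theta=\Theta|_L\circ\tau$, where $\tau:E\to L$ is the projection. Hence $\Theta|_L:L\to Z_0$ is a surjective submersion. Its vertical bundle is $\rho(B)$, and by (F1) its fibres are the leaves of $B$. This is (H4).

The map $\Theta|_{C_x}$ is an immersion at $0$, so it is injective near $0$. If $e,e'\in E_x$ lie in the same leaf, so do $t\operatorname{pr}e$ and $t\operatorname{pr}e'$. Taking $t\ne0$ small gives $\operatorname{pr}e=\operatorname{pr}e'$. This is (H6).

**(b) ⇒ (c).** By (H4), $W=L/\rho(B)$ and $\pi$ is a submersion. Given $e\in C_x$, choose a local section $s:U\to L$ of $\pi$ through $x$. Choose a compactly supported section $\xi$ of $s^*C$ with $\xi(\pi x)=e$.

For $y\in\pi^{-1}(U)$, let $X(y)$ be the element of $C_y$ in the $\mathcal F^B$-leaf of $\xi(\pi y)$. It exists by (F1) and is unique by (H6). Put $X=0$ elsewhere.

We check smoothness at $y\in\pi^{-1}(U)$. Choose a composition of flows $\Phi_t=\Phi^{b_1}_{t_1}\cdots\Phi^{b_n}_{t_n}$, covering $\phi_t$, such that $t\mapsto\phi_t(s(\pi y))$ sends some $t_0$ to $y$ and is a submersion to the leaf there. Then $(t,w)\mapsto\phi_t(s(w))$ is a submersion to $L$ at $(t_0,\pi y)$, and
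$$X(\phi_t(s(w)))=\operatorname{pr}\Phi_t(\xi(w)).$$
So $X$ is smooth on $\pi^{-1}(U)$. It vanishes off the closed set $\pi^{-1}(\operatorname{supp}\xi)$, so it is smooth everywhere. By (F2), $X\in\mathfrak p$, and $X(x)=e$.

**(c) ⇒ (a).** Again $W=L/\rho(B)$, so Proposition 4 gives the universal reduction $\Pi$. As a map of total spaces it is a surjective submersion. By (F2), $\Pi$ is invariant under the flows of the complete and vertical lifts, so $\mathcal F^B\subseteq\ker d\Pi$. For $e\in E_x$,
$$\dim\mathcal F^B_e\ge\dim B_x+\dim\rho(B_x)=\dim\ker d_e\Pi .$$
So $\mathcal F^B=\ker d\Pi$. The fibres of $\Pi$ are affine bundles over the fibres of $\pi$, hence connected. Thus (H5) holds and $\tilde E=E/\mathcal F^B$. ∎

## 6. Proof of Theorem D

**Realization.** A transitive integrable algebroid $\tilde E$ over a connected base is the Atiyah algebroid $TS/G$ of a principal $G$-bundle with connected total space $S$. By Lemma 1, its SN structure pulls back to a $G$-invariant SN structure $(\Omega_S,N_S)$ on $S$, with $N_S$ invertible.

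Choose a countable dense subgroup $H\subseteq G$. The surface $Y=\mathbb C\setminus\mathbb Z$ has a free fundamental group of countably infinite rank, so there is a surjection $\pi_1(Y)\to H$. Let $\hat Y$ be the universal cover, and put
$$L=(\hat Y\times S)/\pi_1(Y),\qquad\Omega=\mathrm{area}_Y+\Omega_S,\qquad N=0\oplus N_S .$$
This is a connected SN manifold, and $B=\ker N$ is admissible.

Lifted to $\hat Y\times S$, the elements of $R$ and $\mathfrak p$ are exactly the $H$-invariant functions and vector fields on $S$. By density they are $G$-invariant. So $W=S/G$ and $\mathfrak p=\Gamma(\tilde E)$. Compactly supported sections of $\tilde E$ give complete invariant fields, so (T$_c$) holds. The construction of Proposition 4 returns $\tilde E$.

**Converse.** Let $\Pi:TL\to\tilde E$ be the universal reduction along an admissible $B$ satisfying (T$_c$). Since $\pi$ is a submersion, $\tilde E$ is transitive. Let $\mathfrak p_c\subseteq\mathfrak p$ be the set of complete fields, and let $S$ be the universal cover of a leaf of $C$.

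The fields in $\mathfrak p$ lift to $S$, where those in $\mathfrak p_c$ are complete and span $TS$. The map $\Pi$ induces a fibrewise bijective morphism $TS\to\tilde E$ over a submersion $S\to W$. This submersion is onto, because the flows of $\mathfrak p_c$ project to flows that act transitively on $W$.

On $S\times_WS$, consider the pairs of tangent vectors with the same image in $\tilde E$. They form a distribution spanned by the fields $(X,X)$ with $X\in\mathfrak p$, so it is involutive.

Let $\Lambda$ be a leaf. Each projection $\Lambda\to S$ is a local diffeomorphism relating the complete field $(X,X)$ to $X$, for every $X\in\mathfrak p_c$. It is therefore a covering: compositions of the flows of a local frame from $\mathfrak p_c$ give evenly covered neighbourhoods. As $S$ is simply connected, $\Lambda$ is the graph of a diffeomorphism.

Let $G$ be the group of diffeomorphisms of $S$ over $W$ that preserve every field in $\mathfrak p$. The graphs of its elements are exactly these leaves, so $G$ acts simply transitively on each fibre of $S\to W$. Make $G$ a manifold by identifying it with the fibre through a point $s_0$.

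For any composition $\psi_t$ of flows of $\mathfrak p_c$ we have $g(\psi_ts_0)=\psi_t(gs_0)$. Every point of $S$ is attained by some map $t\mapsto\psi_ts_0$ at a point where that map is a submersion. So the action $G\times S\to S$ is smooth. In particular multiplication is smooth, and $G$ is a Lie group.

Thus $S\to W$ is a principal $G$-bundle, and $\tilde E\cong TS/G$ is integrable. ∎

## 7. Examples

**Example 1: a reduction with jumping rank and dense leaves.** On $\mathbb R^4/\mathbb Z^4$, with coordinates $x,y,u,v$, put
$$\eta=(du-\alpha\,dx)\wedge(dv-\beta\,dx),\qquad\Omega=dx\wedge dy+\eta,$$
where $1,\alpha,\beta$ are rationally independent. Let $N$ be multiplication by $\sin2\pi x$ on $\ker\eta$ and by $2$ on $\langle\partial_u,\partial_v\rangle$. The forms $\Omega_j=\sin^j(2\pi x)\,dx\wedge dy+2^j\eta$ are closed, so this is an SN manifold.

Here (H3) fails, and $B_0=\ker\eta$ has dense leaves. But $\partial_u,\partial_v\in\mathfrak p$, so Theorem B applies. The reduction is the abelian symplectic Lie algebra $\mathbb R^2$ with $\tilde N=2\,\mathrm{id}$.

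**Example 2: the Toda lattice.** Take the motivating example of [DMP, §2] with two particles. It is the transitive algebroid $T\mathbb R^4/\mathbb R$ over $\{(a,p_1,p_2):a>0\}$, where $a=e^{q^1-q^2}$. Take $\Omega=\sum dq^i\wedge dp_i$ and
$$N\partial_{q^1}=p_1\partial_{q^1}+a\partial_{p_2},\quad N\partial_{q^2}=p_2\partial_{q^2}-a\partial_{p_1},\quad N\partial_{p_1}=p_1\partial_{p_1}-\partial_{q^2},\quad N\partial_{p_2}=p_2\partial_{p_2}+\partial_{q^1}.$$
Since $\det N=(p_1p_2-a)^2$, (H3) fails.

Theorem A(3) gives five leaves: three open sets and the two sheets of $a=p_1p_2$. On each sheet, $\operatorname{im}N^4$ is spanned by $\partial_{q^1}+p_2\partial_{p_2}$ and $-\partial_{q^2}+p_1\partial_{p_1}$. The anchor identifies it with the tangent bundle of the sheet, carrying the nondegenerate structure
$$\Omega=\frac{p_1+p_2}{p_1p_2}\,dp_2\wedge dp_1,\qquad N=(p_1+p_2)\,\mathrm{id}.$$

**Example 3: (T) is not automatic.** Take the four-dimensional Lie algebra whose only nonzero bracket is $[e_1,e_3]=e_4$. Put $\Omega=e^1\wedge e^2+e^3\wedge e^4$, and let $N$ be the projection onto $\langle e_3,e_4\rangle$ along $\langle e_1,e_2\rangle$. Both summands of $\Omega$ are closed, so this is SN. Here $B_0=\langle e_1,e_2\rangle$ and $\mathfrak p=\langle e_4\rangle$. So no reduction has kernel $B_0$.

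**Example 4: (T) alone is insufficient for smooth noncompact data.** Let $T_1$ be a flat torus whose horizontal lines are dense, and let $T_2=\mathbb R^2/\mathbb Z^2$. Cut each along a horizontal segment of length $1/2$, glue the cuts crosswise by translations, and delete the endpoints. The resulting connected surface $L$ inherits the commuting frame $\partial_x,\partial_y$.

Choose a positive function $h$ on $L$ that equals $1$ on $T_1$. On $T_2$, let it be a nonconstant function of $y$ that equals $1$ near the height of the cut.

Let $E=TL\times\mathbb R^2$ be the product with the abelian Lie algebra $\langle e_1,e_2\rangle$, and put
$$\eta=(dx-e^1)\wedge dy,\qquad \Omega=\eta+e^1\wedge e^2 .$$
Let $N=0$ on $B=\langle e_1+\partial_x,e_2\rangle$ and $N=h\,\mathrm{id}$ on $C=TL$. For $j\geq1$ the form $\Omega_j=h^j\eta$ is closed, so $E$ is SN, with $B_0=B$. Condition (T) holds because $\partial_x,\partial_y\in\mathfrak p$.

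Suppose a reduction with kernel $B$ exists. Its base map is constant on horizontal lines, and a line in $T_1$ that misses the cut is dense in $T_1$. So this submersion is constant on an open set, and its connected target is a point. Then $h$, being the eigenvalue of $\tilde N$, is constant. This is a contradiction.
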